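\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[Closed geodesics and homotopy groups]{Non-contractible closed geodesics and homotopy groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelukhin and Zhang showed that a bumpy Riemannian metric on a closed manifold has infinitely many closed geodesics if the fundamental group has infinitely many conjugacy classes and acts on some higher homotopy group with non-zero invariants or coinvariants. We give a short proof, which uses only a subadditivity estimate for lengths, the gradient flow of the energy, and two explicit families of loops. No Morse index appears, and the proof applies to every Riemannian or Finsler metric. Their generic and homological results follow as well.
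\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

It is an old problem whether every metric on a closed manifold $M$ of dimension at least two has infinitely many \emph{prime} closed geodesics, that is, closed geodesics which are not iterates of shorter ones. For simply connected $M$ the answer is positive when the rational cohomology ring needs two generators \cite{GM69,VS76}, and for generic metrics in all cases \cite{KT72,Hi84,Rad94}.

When $\pi_1(M)$ is infinite, each non-trivial free homotopy class contains a shortest closed geodesic, but these might all be iterates of finitely many prime ones. Bangert and Hingston \cite{BH84} overcame this for $\pi_1(M)=\Z$ by using the action of $\pi_1(M)$ on the higher homotopy groups. Further classes of manifolds are treated in \cite{Bal86,Tai85,Tai93,RT22}, and generic metrics in \cite{BTZ81,CM}.

Shelukhin and Zhang \cite{SZ} asked of $\pi_1(M)$ only that it have infinitely many conjugacy classes and that its action on some $\pi_m(M)$ have non-zero invariants or coinvariants. They obtained infinitely many closed geodesics for every bumpy metric, meaning one whose closed geodesics are all non-degenerate. Their proof combines the iteration theory of the Morse index with Morse theory on the loop space to find a non-minimizing geodesic of mean index zero. It then invokes a theorem of Bangert and Klingenberg \cite[Theorem 3]{BK83}, and bumpiness is needed to check the hypothesis of that theorem.

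This note gives a proof which uses none of these tools. If there are finitely many prime closed geodesics, then in each free homotopy class the minimal length is separated from the other lengths of closed geodesics by a definite \emph{factor}. On the other hand, an invariant or a coinvariant gives a non-trivial sphere of long loops whose lengths exceed the minimum by at most an additive \emph{constant}. The gradient flow shows that these two facts are incompatible.

The closest earlier argument is that of Bangert and Hingston \cite{BH84}, also used in \cite{RT22,CM}. From it come the idea of playing a bounded excess of length against iteration, and the family of loops that we use for coinvariants. The role of the operator $1-a$ below goes back to \cite{BH84,Bal86,Tai85}. Our family \eqref{eq:shear} for invariants is a closed-form variant of Bangert's device of moving one loop of an iterate at a time \cite{Ban80,BK83}. The estimate in Lemma \ref{lem:gap} is the usual one for stable length. The contribution here is to see that these ingredients suffice, with no further information on the fundamental group.

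\subsection{Main results}

Manifolds are connected. A \emph{metric} is a Riemannian metric of class at least $C^4$, or a smooth Finsler metric, not necessarily reversible. Closed geodesics are non-constant and oriented. Only finitely many prime ones can share an image, so having infinitely many prime closed geodesics is the same as having infinitely many geometrically distinct ones.

\begin{thm}\label{thm:main}
Let $M$ be a closed manifold such that $\pi_1(M)$ has infinitely many conjugacy classes. Assume that for some $m\ge2$ one of the following holds:
\begin{enumerate}
\item[(i)] some non-zero $x\in\pi_m(M)$ is fixed by $\pi_1(M)$;
\item[(ii)] some non-zero homomorphism $\xi$ from $\pi_m(M)$ to an abelian group is invariant under $\pi_1(M)$.
\end{enumerate}
Then every metric on $M$ has infinitely many non-contractible prime closed geodesics.
\end{thm}

\begin{rmk}
Theorem \ref{thm:main} contains \cite[Theorem 1]{SZ}, which assumes that the metric is bumpy, and \cite[Corollary 9]{SZ}, which assumes (i) and that $x$ has non-zero Hurewicz image. The proof needs less than (i) or (ii). It is enough that for each $a\in\pi_1(M)$ of infinite order, the map $1-a$ fails to be bijective on some $\pi_m(M)$ with $m\ge2$.
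\end{rmk}

The generic statement \cite[Corollary 3]{SZ} is deduced as in that paper.

\begin{cor}
If a closed manifold $M$ satisfies {\rm(i)} or {\rm(ii)} for some $m\geq 2$, then a $C^4$-generic Riemannian metric on $M$ has infinitely many prime closed geodesics.
\end{cor}

\begin{proof}
The conclusion is known for simply connected closed manifolds of dimension at least two \cite{KT72,Hi84,Rad94}. It is also known whenever two distinct positive powers of a non-trivial element of $\pi_1(M)$ are conjugate, by \cite[Theorem A]{BTZ81} together with \cite{KT72}. In all other cases there are infinitely many conjugacy classes, and Theorem \ref{thm:main} applies.
\end{proof}

A few more lines recover the second theorem of \cite{SZ}. For a free homotopy class $\alpha$, let $\La_\alpha M$ be the space of $H^1$ loops in $\alpha$, and let $C_\alpha\subset\La_\alpha M$ be the set where the energy is minimal.

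\begin{thm}\label{thm:circle}
Suppose that a metric on a closed manifold $M$ has only finitely many non-contractible prime closed geodesics. Then for all but finitely many $\alpha$, the set $C_\alpha$ is a circle and $C_\alpha\hookrightarrow\La_\alpha M$ is a weak homotopy equivalence.
\end{thm}

Thus there are infinitely many prime closed geodesics as soon as $H_*(\La_\alpha M,C_\alpha;\Z)\ne0$ for infinitely many $\alpha$. This is \cite[Theorem 2]{SZ}, without the bound on the degree required there.

\section{Preliminaries}

From now on we fix a metric on $M$ and assume:
\begin{equation}\label{F}
\text{there are finitely many non-contractible prime closed geodesics.}\tag{F}
\end{equation}

\subsection{A gap in the lengths}

For a loop $c$, write $c^k$ for its $k$-th iterate, $L(c)$ for its length, and $\ell(c)$ for the infimum of the lengths of loops freely homotopic to $c$. If $c$ is non-contractible, this infimum is attained by a closed geodesic. Call a closed geodesic $c$ \emph{tight} if $\ell(c^k)=L(c^k)$ for all $k\ge1$. Iterates of tight geodesics are tight.

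\begin{lem}\label{lem:gap}
There is $\eps>0$ such that no non-contractible closed geodesic $c$ satisfies $\ell(c)<L(c)\le(1+\eps)\ell(c)$. Moreover, all but finitely many free homotopy classes contain a tight closed geodesic.
\end{lem}

\begin{proof}
Let $c$ be a closed geodesic which is not tight. Then for some $q\geq 1$ there are a loop $d$ with $L(d)<qL(c)$ and a path $w$ such that $c^q\simeq w\,d\,w^{-1}$ as based loops. For $k=nq+r$ with $0\le r<q$ we get $c^k\simeq w\,d^n w^{-1}c^r$. Hence
\[
\limsup_{k\to\infty}\frac{\ell(c^k)}{L(c^k)}\le\frac{L(d)}{qL(c)}<1 .
\]
Apply this to those of the finitely many prime geodesics in \eqref{F} which are not tight. We find $\theta<1$ such that, with finitely many exceptions, every non-contractible closed geodesic either is tight or has $\ell/L\le\theta$. So the values of $\ell/L$ other than $1$ are bounded away from $1$, which is the first claim. A shortest geodesic in a non-trivial class has $\ell/L=1$, so it is tight or is one of the exceptions. This gives the second claim.
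\end{proof}

\subsection{Loops of nearly minimal energy}\label{sec:energy}

Let $\gamma$ be a tight closed geodesic. Rescale the metric so that $L(\gamma)=1$, and view $\gamma$ as a $1$-periodic curve of unit speed. Put $p=\gamma(0)$ and $a=[\gamma]\in\pi_1(M,p)$. Since $\ell(\gamma^k)=k>0$, the element $a$ has infinite order.

For an integer $k\ge1$, let $\La_k$ be the component of $H^1(\R/k\Z,M)$ containing $\gamma$. We take $\gamma$ as its base point and set
\[
E(c)=\int_0^k|\dot c(s)|^2\,ds,\qquad \ev(c)=c(0).
\]
We use the following standard facts; see \cite[Chapter 1]{Kli78}, and \cite{Mer77,CJM11} for Finsler metrics. The space $\La_k$ is a complete Hilbert manifold, $E$ has a locally Lipschitz gradient, and its critical points are the closed geodesics of constant speed in $\La_k$. The Palais--Smale condition holds: a sequence along which $E$ is bounded and $\nabla E\to0$ has a convergent subsequence. Consequently, so does every minimizing sequence.

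Tightness gives $E(c)\ge L(c)^2/k\ge k=E(\gamma)$ on $\La_k$. The minimum set $K_k=\{E=k\}$ contains the circle
\[
S_k=\{\gamma(\,\cdot+t)\mid t\in\R\}.
\]
The loop $\ev\colon S_k\to M$ is the prime geodesic underlying $\gamma$. Its class is a root of $a$ and so has infinite order. Therefore
\begin{equation}\label{eq:inj}
\ev_*\colon\pi_j(S_k,\gamma)\to\pi_j(M,p)\quad\text{is injective for all } j\ge1 .
\end{equation}

\begin{lem}\label{lem:flow}
Let $\eps$ be as in Lemma \ref{lem:gap}. Let $X$ be a connected space and $f\colon X\to\La_k$ a continuous map with $\gamma\in f(X)$ and $E\circ f\le(1+\eps)k$. Then $f$ is homotopic, relative to $f^{-1}(K_k)$, to a map into $S_k$.
\end{lem}

\begin{proof}
Each prime geodesic has at most one iterate of length $k$. By \eqref{F}, the set $K_k$ is thus a finite disjoint union of embedded circles, one of which is $S_k$. Let $U$ be a tubular neighborhood of $K_k$. As minimizing sequences subconverge, $U$ contains $\{E\le k+\eta\}$ for some $\eta>0$.

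A critical point $c\in\La_k$ has $E(c)=L(c)^2/k$ and $\ell(c)=k$. So by Lemma \ref{lem:gap}, there is no critical value in $(k,(1+\eps)k]$. By the Palais--Smale condition, $\nabla E$ is bounded away from zero on $\{k+\eta\le E\le(1+\eps)k\}$. The negative gradient flow therefore carries $f$ into $U$ in finite time. Now retract $U$ onto $K_k$. Both steps fix $K_k$ pointwise, and the resulting image is connected and contains $\gamma$.
\end{proof}

\section{Proofs of the main results}

We keep the notation of Section \ref{sec:energy}. Since $\eps$ does not depend on $k$, a bound $E\le k+\mathrm{const}$ is enough to apply Lemma \ref{lem:flow} once $k$ is large.

\begin{prop}\label{prop:bij}
The map $1-a\colon\pi_m(M,p)\to\pi_m(M,p)$ is bijective for every $m\ge2$.
\end{prop}

\begin{proof}
\emph{Injectivity.} Suppose that $a\cdot x=x$. By the definition of the action, there is a homotopy from a representative $(D^m,\partial D^m)\to(M,p)$ of $x$ to itself during which $\partial D^m$ travels once along $\gamma$. Extending it outside $D^m$ and approximating, we get a $C^1$ map
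\[
F\colon\R^m\times\R/\Z\to M,\qquad F(u,s)=\gamma(s)\ \text{ for }\|u\|\ge1,
\]
such that $F(\cdot,0)$ represents $x$ as a based map on $S^m=\R^m\cup\{\infty\}$. Fix a unit vector $e\in\R^m$ and put
\begin{equation}\label{eq:shear}
c_u(s)=F\big(u+|s|\,e,\ s\big),\qquad -k/2\le s\le k/2 .
\end{equation}
Since $k$ is an integer, $c_u$ is a loop. It depends continuously on $u$ in the $H^1$ topology and equals $\gamma$ for $\|u\|\geq 1+k/2$. So $u\mapsto c_u$ is a based map $f\colon S^m\to\La_k$, and $\ev\circ f=F(\cdot,0)$.

The derivative of $F$ is bounded, so the speed of $c_u$ is at most a constant $C$ independent of $u$ and $k$. The point $u+|s|e$ lies in the unit ball for a set of times $s$ of measure at most $4$. At all other times $c_u$ follows $\gamma$, with unit speed. Hence
\begin{equation}\label{eq:bound}
E(c_u)\le k+4C^2 .
\end{equation}
For large $k$, Lemma \ref{lem:flow} deforms $f$ into the circle $S_k$, keeping the base point fixed. As $m\ge2$, this gives $[f]=0$, and so $x=\ev_*[f]=0$.

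\smallskip
\emph{Surjectivity.} Lift $\gamma$ to a curve $\tilde\gamma$ in the universal cover $\widetilde M$. We identify $\pi_m(M,p)$ with the free homotopy classes of maps $S^m\to\widetilde M$. Then $a$ acts as the deck transformation with $a\tilde\gamma(s)=\tilde\gamma(s+1)$.

Let $x\in\pi_m(M,p)$. By homotopy extension, $x$ has a representative which maps one meridian of $S^m$ to the path $\tilde\gamma|_{[0,1]}$. In polar coordinates this is a map $G\colon S^{m-1}\times[0,1]\to\widetilde M$, which we may take to be $C^1$, with
\[
G(u,0)=\tilde\gamma(0),\qquad G(u,1)=\tilde\gamma(1),\qquad G(u_0,s)=\tilde\gamma(s),
\]
where $u_0$ is the base point of $S^{m-1}$. Extend it by $G(u,s)=\tilde\gamma(s)$ for $1\le s\le k$; the extended map still represents $x$. The paths $G(u,\cdot)$ project to loops at $p$, and these form a based map $f\colon S^{m-1}\to\La_k$. They differ from $\gamma$ only on $[0,1]$, where they do not depend on $k$, so $E\circ f\le k+\mathrm{const}$. For large $k$, Lemma \ref{lem:flow} shows that $[f]$ comes from $\pi_{m-1}(S_k,\gamma)$. Since $\ev\circ f$ is constant, \eqref{eq:inj} gives $[f]=0$.

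Thus $f$ extends over $D^m$, and the extension lifts to a map
\[
H\colon D^m\times[0,k]\to\widetilde M
\]
equal to $G$ on $S^{m-1}\times[0,k]$. We have $H(\cdot,k)=a^kH(\cdot,0)$, because both sides lift the same map and agree on $\partial D^m$. The map $H(\cdot,0)$ is constant on $\partial D^m$, so it defines a class $y\in\pi_m(M,p)$. The boundary of the cylinder $D^m\times[0,k]$ is an $m$-sphere made of a bottom, a top and a side, and $H$ sends each of the two seams to a point. For a suitable orientation, the three pieces represent $y$, $-a^ky$ and $\pm x$. Their sum is zero, since $H$ is defined on the whole cylinder. Hence
\[
x=\pm(1-a^k)y=\pm(1-a)(1+a+\dots+a^{k-1})y. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that \eqref{F} holds. There are infinitely many free homotopy classes, so Lemma \ref{lem:gap} provides a tight closed geodesic. For its class $a$, the map $1-a$ is bijective on $\pi_m(M)$ by Proposition \ref{prop:bij}. But in case (i) its kernel contains $x\neq0$, and in case (ii) its image lies in $\ker\xi\ne\pi_m(M)$.
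\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
By Lemma \ref{lem:gap} we may assume that $\alpha$ contains a tight geodesic $\gamma$, so that $\La_\alpha M=\La_1$ and $C_\alpha=K_1$. For $j\ge1$, the fibration $\ev$ gives the classical exact sequence
\[
\pi_{j+1}(M)\xrightarrow{\,1-a\,}\pi_{j+1}(M)\longrightarrow\pi_j(\La_1)\xrightarrow{\ \ev_*\ }\pi_j(M),
\]
in which the image of $\ev_*$ is fixed by $a$; see \cite{Bal86,Tai85} or \cite[\S2.2]{RT22b}. By Proposition \ref{prop:bij}, $\pi_j(\La_1)=0$ for $j\ge2$, and $\ev_*$ is injective on $\pi_1(\La_1)$.

Now take any path in $\La_1$ from $\gamma$ to a point $\gamma'\in K_1$. After approximation it is a $C^1$ map $F\colon\R\times\R/\Z\to M$ with $F(u,\cdot)=\gamma$ for $u\le-1$ and $F(u,\cdot)=\gamma'$ for $u\ge1$. Formula \eqref{eq:shear} with $m=1$ and $e=1$ defines a path in $\La_k$ from $\gamma$ to $\gamma'$. As $\gamma'$ also has unit speed, $\gamma'\in K_k$ and \eqref{eq:bound} still holds. For large $k$, Lemma \ref{lem:flow} deforms this path into $S_k$ with fixed endpoints. Hence $\gamma'$ is a rotation of $\gamma$, and $K_1=S_1$.

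Finally, take $\gamma'=\gamma$ (compare \cite[Lemma 3]{Tai93}). The same deformation shows that the loop $F(\cdot,0)$ represents an element of $\ev_*\pi_1(S_k)=\ev_*\pi_1(S_1)$. So $\pi_1(\La_1)$ and $\pi_1(S_1)$ have the same image under $\ev_*$, which is injective on both. Therefore $S_1\hookrightarrow\La_1$ induces an isomorphism on $\pi_1$, and so on all homotopy groups.
\end{proof}

\end{document}
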